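\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Rm}{Rm}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\numberwithin{equation}{section}

\begin{document}

\title[Negatively curved compatible metrics]{Negatively curved compatible metrics on contact manifolds}
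\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C15, 53C20, 53D10, 57R17, 37D40}

\begin{abstract}
Blair conjectured that, in dimension at least five, a metric compatible with a contact structure must have positive sectional curvature somewhere. We show that this is false in all these dimensions, and we determine the open contact manifolds on which it fails. A connected noncompact contact manifold has a compatible metric of negative curvature if and only if its contact distribution contains a Lagrangian subbundle. In the opposite direction, we prove that no complete compatible metric has curvature bounded above by a negative constant, or even by $-c/(1+r^2)$, where $r$ is the distance to a point. In particular, every contact structure on $\RR^{2n+1}$, tight or overtwisted, has a compatible metric of curvature less than $-1$, and no such metric is complete.
\end{abstract}

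\maketitle

\section{Introduction}

Every contact structure carries a large family of Riemannian metrics adapted to it. One of the oldest questions about these metrics, which goes back to the work of Blair in the 1970s, is what sign their curvature can have. The question gained topological content when Etnyre, Komendarczyk and Massot~\cite{ekm} showed that curvature conditions can force a contact structure to be tight. We refer to~\cite{blair} for the general theory. The metrics in question are the following.

\begin{definition}\label{D.comp}
Let $\alpha$ be a contact form on a manifold $M$ of dimension $2n+1$, with Reeb field $R$. A Riemannian metric $g$ is \emph{compatible} with $\alpha$ if $g(R,\cdot)=\alpha$ and the endomorphism $\phi$ defined by $g(v,\phi w)=\frac12 d\alpha(v,w)$ satisfies
\[
\phi^2=-I+\alpha\otimes R\,.
\]
It is compatible with a contact structure $\xi$ if it is compatible with some form defining $\xi$. In this article manifolds have no boundary, metrics are $C^\infty$, contact structures are cooriented, and $K$ denotes sectional curvature.
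\end{definition}

These are the associated metrics of~\cite{blair}. Replacing $\frac12$ by another positive constant only rescales them.

The flat $3$-torus is compatible with $\cos 2z\,dx+\sin 2z\,dy$, but Blair~\cite{blair76} proved that there are no flat compatible metrics in higher dimensions. Constant negative curvature was excluded by Olszak~\cite{olszak} in dimension at least five, and by Blair and Sharma~\cite{bs} in dimension three, see also~\cite{krouglov}. Since Reeb orbits are geodesics, a theorem of Zeghib~\cite{zeghib} on geodesic foliations excludes negative curvature on closed manifolds. Lotta~\cite{lotta} excluded nonpositive curvature on simply connected homogeneous contact metric manifolds of dimension at least five.

Blair's original expectation was that the flat $3$-dimensional example is the only one of nonpositive curvature. Krouglov~\cite{krouglov} confirmed this for a class of closed contact $3$-manifolds, but he also found a compatible metric on $\RR^3$ that is negatively curved near the origin. The conjecture was maintained in higher dimensions, with no assumption of compactness or completeness, see~\cite{blair19}:

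\begin{conjecture}[Blair]\label{C.blair}
On a contact manifold of dimension at least five, every compatible metric has some positive sectional curvature.
\end{conjecture}

We show that the conjecture fails, and that on an open manifold the only obstruction to negative curvature is topological. We also show that the theorems on constant negative curvature and on closed negatively curved manifolds are instances of one nonexistence result, which requires only completeness and a weak upper curvature bound.

Two terms are needed for the statement. A subbundle of $\xi$ is \emph{Lagrangian} if it has rank $n$ and $d\alpha$ vanishes on it. A Hadamard manifold satisfies the \emph{visibility axiom}~\cite{eo} if the angle that a geodesic subtends at a fixed point tends to zero as its distance from that point tends to infinity.

\begin{theorem}\label{T.main}
Let $(M,\xi)$ be a connected contact manifold of dimension $2n+1\geq3$.
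\begin{itemize}
\item[(a)] If $M$ is not compact, the following are equivalent:
\begin{itemize}
\item[(i)] $\xi$ has a compatible metric with $K\leq0$;
\item[(ii)] for every $\kappa>0$, $\xi$ has a compatible metric with $K<-\kappa$;
\item[(iii)] $\xi$ contains a Lagrangian subbundle.
\end{itemize}
\item[(b)] There is no complete compatible metric with $K<0$ whose universal cover satisfies the visibility axiom. In particular, no complete compatible metric satisfies
\begin{equation}\label{decay}
K\leq-\frac{c}{1+r^2}\,,
\end{equation}
where $c>0$ is a constant and $r$ is the distance to a point of $M$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (b) assumes no lower curvature bound, no bound on $\nabla R$ and no recurrence of the Reeb flow. It shows that the metrics in (ii) are never complete. It does not decide the case of complete metrics with $K\leq0$ in general, nor that of complete metrics with $K<0$ for which visibility fails. In particular, the variant of Blair's conjecture for closed manifolds of nonpositive curvature, recorded in~\cite{ekm}, is not treated here.
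\end{remark}

Our starting point is the idea with which Mitsumatsu, Peralta-Salas and Slobodeanu~\cite{mps}, building on work of Perrone, classified the critical metrics of the Chern-Hamilton functional. They use the eigendirections of the torsion $\tau=\cL_Rg$ to turn a condition on the metric into hyperbolicity of the Reeb flow. Conversely, they obtain metrics from coframes that the flow expands and contracts at a constant rate. We use both directions, with the sign of the curvature in place of the Euler-Lagrange equation. The second gives a local model, which h-principles then spread over an open manifold. The first gives stable and unstable leaves for a complete metric. Following these leaves to infinity, we find that the reverse of a Reeb orbit would also be a Reeb orbit.

Section~\ref{S.prelim} contains three preparatory lemmas. Theorem~\ref{T.main} is proved in Section~\ref{S.proof}, and some consequences are collected in Section~\ref{S.appli}.

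\section{Preliminary results}\label{S.prelim}

Let $g$ be compatible with $\alpha$, and let $\xi=\ker\alpha$. The tensor $h=\frac12\cL_R\phi$ is symmetric, anticommutes with $\phi$ and annihilates $R$. Moreover~\cite[Chapter 6]{blair},
\begin{equation}\label{basic}
\nabla_vR=-\phi v-\phi hv\,,\qquad \nabla_R\phi=0\,.
\end{equation}
In particular the Reeb orbits are unit speed geodesics. On $\xi$ we put
\[
S:=h\phi\,,\qquad A:=\nabla R|_\xi=S-\phi\,,\qquad Q(v):=g(Sv,v)=\tfrac12\tau(v,v)\,.
\]
The operator $S$ is symmetric and anticommutes with $\phi$. We write $\cK v=\Rm(v,R)R$ for the Jacobi operator, so that $g(\cK v,v)$ is the curvature of the plane spanned by $R$ and a unit vector $v\in\xi$.

The first lemma is essentially known, compare~\cite{blair98,krouglov}. It proves the implication (i)$\Rightarrow$(iii) of the main theorem.

\begin{lemma}\label{L.torsion}
If $K\leq0$, then $|Sv|\geq|v|$ for all $v\in\xi$. The sums $L_+$ and $L_-$ of the eigenspaces of $S$ with positive and with negative eigenvalues are complementary Lagrangian subbundles of $\xi$. In particular $Q$ has signature $(n,n)$.
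\end{lemma}

\begin{proof}
Since $\nabla_RR=0$, we have the Riccati equation $\nabla_RA+A^2+\cK=0$. Now $A^2=S^2-I$ and $\nabla_RA=\nabla_RS$, so
\[
\cK=I-S^2-\nabla_RS\,.
\]
By~\eqref{basic}, $\nabla_RS$ anticommutes with $\phi$, whereas $S^2$ commutes with it. Therefore
\[
0\geq g(\cK v,v)+g(\cK\phi v,\phi v)=2\big(|v|^2-|Sv|^2\big)\,.
\]
Thus $S$ is invertible, and $L_\pm$ are smooth orthogonal subbundles with sum $\xi$. They are exchanged by $\phi$. Hence each has rank $n$, and $d\alpha(v,w)=2g(v,\phi w)$ vanishes on each.
\end{proof}

The form $Q$ plays the role that the bi-contact structure has in~\cite{mps}: its cones are monotone under the Reeb flow $\varphi_t$. Deducing a splitting from a monotone quadratic form is a classical device~\cite{lew}, and we check that it needs no compactness here.

\begin{lemma}\label{L.split}
Suppose that $g$ is complete and $K<0$. Let $E^s$, respectively $E^u$, be the set of $v\in\xi$ for which $|d\varphi_tv|$ is bounded for $t\geq0$, respectively for $t\leq0$. Then $E^s$ and $E^u$ are continuous subbundles of rank $n$, and $\xi=E^s\oplus E^u$. Moreover, $|d\varphi_tv|$ is nonincreasing in $t$ for $v\in E^s$ and nondecreasing for $v\in E^u$.
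\end{lemma}

\begin{proof}
The flow is complete because $|R|=1$. For $0\neq v\in\xi$, the field $Y(t)=d\varphi_tv$ is a nowhere vanishing Jacobi field orthogonal to $R$, with $Y'=AY$. Hence
\[
\tfrac12\tfrac{d}{dt}|Y|^2=Q(Y)\,,\qquad \tfrac{d}{dt}Q(Y)=|Y'|^2-g(\cK Y,Y)>0\,.
\]
So $|Y|^2$ is strictly convex. This gives $E^s\cap E^u=0$ and the last assertion, and it shows that
\begin{equation}\label{Es}
E^s=\{v\in\xi:\ Q(d\varphi_tv)\leq0\ \text{ for all } t\geq0\}\,.
\end{equation}

Each fibre $E^s_x$ is a linear space on which $Q\leq0$, so its dimension is at most $n$. For $T>0$, the vectors of the $n$-dimensional space $d\varphi_{-T}\big(L_-(\varphi_Tx)\big)$ satisfy $Q(d\varphi_tv)\leq0$ for all $t\leq T$. A limit of these spaces along a sequence $T\to\infty$ is therefore contained in $E^s_x$, and so $\dim E^s_x=n$. By~\eqref{Es}, $E^s$ is closed in $\xi$. Having constant rank, it is continuous. The argument for $E^u$ is the same with time reversed.
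\end{proof}

Finally, we record the usual polar decomposition in a form suited to h-principles.

\begin{lemma}\label{L.polar}
Given a contact structure $\xi$, one can assign to every metric $g_0$ a compatible metric $\Pi(g_0)$ so that:
\begin{itemize}
\item $\Pi(g_0)$ at a point is a smooth function of the $1$-jet of $g_0$ at that point;
\item $\Pi$ commutes with contactomorphisms that preserve the coorientation;
\item $\Pi(g_0)=g_0$ on any open set where $g_0$ is compatible with $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha$ be the positive defining form of $g_0$-norm one, and let $R$ be its Reeb field. Write $\frac12d\alpha(v,w)=g_0(v,Bw)$ on $\xi$. The operator $B$ is skew and invertible, so $P=(-B^2)^{1/2}$ is positive definite and commutes with $B$. Define $\Pi(g_0)$ to be $g_0(\cdot,P\cdot)$ on $\xi$, and set $\Pi(g_0)(R,\cdot)=\alpha$. This metric is compatible with $\alpha$, with $\phi=P^{-1}B$ on $\xi$. The three properties are immediate from the construction.
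\end{proof}

\section{Proof of Theorem~\ref{T.main}}\label{S.proof}

In part (a), the implication (ii)$\Rightarrow$(i) is trivial and (i)$\Rightarrow$(iii) is Lemma~\ref{L.torsion}. We construct a negatively curved local model in Section~\ref{SS.model}, and use it in Section~\ref{SS.open} to prove (iii)$\Rightarrow$(ii). Part (b) is proved in Section~\ref{SS.complete}, which is independent of the other two.

\subsection{A local model}\label{SS.model}

On $\RR^{2n+1}=\RR\times\CC^n$, with coordinates $t$ and $z=x+iy$, let
\[
\vartheta=\sum_j(x_j\,dy_j-y_j\,dx_j)\,,\qquad \alpha_0=dt+\vartheta\,,\qquad \omega_0=\tfrac12d\alpha_0=\sum_jdx_j\wedge dy_j\,.
\]
The group $O(n)\subset U(n)$ acts on the factor $\CC^n$ and preserves $\alpha_0$. The next proposition already disproves Conjecture~\ref{C.blair}, by restriction to a neighbourhood of the origin. The existence of such a local example for $n=1$ is due to Krouglov~\cite{krouglov}.

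\begin{proposition}\label{P.model}
For every $n\geq1$ and $\kappa>0$ there is an $O(n)$-invariant metric on $\RR^{2n+1}$ that is compatible with $\alpha_0$ and has $K<-\kappa$ at the origin.
\end{proposition}

\begin{proof}
For $b>0$ and $\rho=|z|$, consider the smooth $U(n)$-invariant metric
\[
\gamma_b=|dz|^2+b\,\vartheta^2-\frac{b}{1+b\rho^2}\,(\rho\,d\rho)^2
\]
on $\CC^n$. It is obtained from the Euclidean metric by multiplying the squared lengths of the directions $iz$ and $z$ by $1+b\rho^2$ and by its inverse. Hence it is compatible with $\omega_0$. Let $\sigma=\vartheta/\rho^2$ be the connection form of the Hopf fibration, and let $g_{FS}$ be the metric on its base. Substituting $\rho=b^{-1/2}\sinh(\sqrt b\,s)$, we get
\[
\gamma_b=ds^2+b^{-1}\sinh^2(\sqrt b\,s)\big(\cosh^2(\sqrt b\,s)\,\sigma^2+g_{FS}\big)\,.
\]
This is the complex hyperbolic metric, with curvature in $[-4b,-b]$.

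The linear maps $D_t(x,y)=(e^tx,e^{-t}y)$ preserve $\omega_0$ and commute with $O(n)$. For $\lambda>0$ set
\[
g_\lambda=\alpha_0\otimes\alpha_0+D_{\lambda t}^*\gamma_{2\lambda^2}\,,
\]
where the pull-back is taken on $\CC^n$ for each fixed $t$. This metric is $O(n)$-invariant and compatible with $\alpha_0$. Along the $t$-axis the Reeb flow expands and contracts two Lagrangian subspaces at the constant rate $\lambda$, as it does for the critical metrics in~\cite{mps}.

In the coordinates $(\lambda t,\lambda z)$, which we call $(t,z)$ again, we have
\[
\lambda^2g_\lambda=(dt+\lambda^{-1}\vartheta)^2+D_t^*\gamma_2\,.
\]
As $\lambda\to\infty$ this converges, smoothly on compact sets, to $G=dt^2+D_t^*\gamma_2$. It is therefore enough to show that $G$ has $K\leq-1$ at the origin. Indeed, $g_\lambda$ then has $K\leq-\lambda^2/2$ there for all large $\lambda$.

On the $t$-axis, the metric of the slices $\{t=\mathrm{const}\}$ is $e^{2t}|dx|^2+e^{-2t}|dy|^2$. Their shape operator there is $\Sigma=\operatorname{diag}(I,-I)$, which is parallel along the axis. Let $u,v\in\CC^n$ be orthonormal vectors at the origin. The Riccati equation gives
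\[
K_G(\partial_t,v)=-|\Sigma v|^2=-1\,,
\]
and the Gauss equation gives
\[
K_G(u,v)=K_{\gamma_2}(u,v)-\big(\langle\Sigma u,u\rangle\langle\Sigma v,v\rangle-\langle\Sigma u,v\rangle^2\big)\leq-2+1\,.
\]
The map $(t,z)\mapsto(t,-z)$ is an isometry of $G$, so $G(\Rm(u,v)v,\partial_t)=0$ at the origin. Every tangent plane there is spanned by $v$ and $\cos\theta\,u+\sin\theta\,\partial_t$, for suitable $u,v,\theta$. Its curvature is
\[
\cos^2\theta\,K_G(u,v)+\sin^2\theta\,K_G(\partial_t,v)\leq-1\,.\qedhere
\]
\end{proof}

\subsection{Sufficiency on open manifolds}\label{SS.open}

We use two h-principles. The first is due to Gromov~\cite{gromov}. It is the case of~\cite[Theorem 15.2.1]{em} in which the relation is open and the group is that of contact diffeomorphisms.

\begin{theorem}[Gromov]\label{T.gromov}
Let $(M,\xi)$ be a contact manifold and $E\to M$ a natural fibre bundle. Let $\cR\subset J^kE$ be an open set that is invariant under coorientation preserving contactomorphisms, and let $P$ be a subcomplex of positive codimension of a smooth triangulation of $M$. If $\cR\to M$ has a continuous section, then $E$ has a section over a neighbourhood of $P$ whose $k$-jet takes values in $\cR$.
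\end{theorem}

For the second, recall that an almost contact structure is a cooriented hyperplane field with a conformal class of symplectic forms. A connected contact manifold is overtwisted if it contains a certain piecewise smooth $2n$-disc with a prescribed germ of contact structure~\cite{bem}. Part (1) below is~\cite[Theorem 1.1]{bem}, applied relative to such a disc, and part (2) is~\cite[Corollary 1.4]{bem}.

\begin{theorem}[Borman, Eliashberg, Murphy]\label{T.bem}
\leavevmode
\begin{itemize}
\item[(1)] Every almost contact structure on a connected manifold is homotopic to an overtwisted contact structure.
\item[(2)] Let $(U,\xi')$ be connected and overtwisted, and let $(M,\xi)$ be an open contact manifold of the same dimension. Let $f:M\to U$ be an embedding, covered by a fibrewise isomorphism $\Phi:TM\to TU$ that takes $\xi$ to $\xi'$ and preserves the conformal symplectic structures. If $\Phi$ is homotopic to $df$ through fibrewise isomorphisms, then $f$ is isotopic to a contact embedding.
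\end{itemize}
\end{theorem}

We first extend the local model to a neighbourhood of a skeleton.

\begin{lemma}\label{L.skeleton}
Suppose that $\xi$ contains a Lagrangian subbundle $L$. Let $P$ be the $2n$-skeleton of a smooth triangulation of $M$, and let $\kappa>0$. Then some neighbourhood of $P$ carries a metric compatible with $\xi$ that has $K<-\kappa$.
\end{lemma}

\begin{proof}
Let $E$ be the bundle of Riemannian metrics. Let $\cR\subset J^3E$ consist of the jets $j^3_pg_0$ for which $\Pi(g_0)$ has $K<-\kappa$ at $p$. By Lemma~\ref{L.polar}, this set is well defined, open and invariant. In view of Theorem~\ref{T.gromov}, it suffices to find a continuous section of $\cR$.

Fix a defining form $\alpha$ and any metric compatible with it. An orthonormal basis $e_1,\dots,e_n$ of $L_p$ determines the basis $R,e_j,-\phi e_j$ of $T_pM$, and so linear coordinates $(t,x,y)$. Another orthonormal basis changes these coordinates by an element of $O(n)$. Hence the form $\alpha_0$ and the metric of Proposition~\ref{P.model} define a form $\alpha^p$ and a metric $g^p$ on $T_pM$, which depend smoothly on $p$.

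The forms $\alpha^p$ and $\exp_p^*\alpha$ have the same value and the same exterior derivative at the origin. So the forms
\[
\alpha_s=(1-s)\alpha^p+s\exp_p^*\alpha\,,\qquad 0\leq s\leq1\,,
\]
are contact near the origin. Let $V_s\in\ker\alpha_s$ be the vector field of Gray's stability theorem, defined by the condition that $i_{V_s}d\alpha_s+\dot\alpha_s$ vanish on $\ker\alpha_s$. It vanishes at the origin. Its time one flow, followed by $\exp_p$, is a germ of contactomorphism
\[
\psi_p:(T_pM,\ker\alpha^p,0)\longrightarrow(M,\xi,p)
\]
that depends smoothly on $p$. The germ $(\psi_p)_*g^p$ is compatible with $\xi$, so it is fixed by $\Pi$, and it has $K<-\kappa$ at $p$. Thus $p\mapsto j^3_p\big((\psi_p)_*g^p\big)$ is the required section.
\end{proof}

Now let $(M,\xi)$ be connected and noncompact, and suppose that $\xi$ contains a Lagrangian subbundle $L$. By Theorem~\ref{T.bem}(1), $\xi$ is homotopic through almost contact structures to an overtwisted contact structure $\xi'$. The homotopy is induced by a path $\Psi_s$ of automorphisms of $TM$ over the identity, with $\Psi_0=I$. In particular $\Psi_1L$ is a Lagrangian subbundle of $\xi'$.

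Choose a smooth triangulation whose $2n$-skeleton $P$ contains an overtwisted disc of $\xi'$. Lemma~\ref{L.skeleton} gives an open neighbourhood $U$ of $P$ and a metric $g'$ on $U$ that is compatible with $\xi'$ and has $K<-\kappa$. Since $P$ is connected, we may take $U$ connected. Then $(U,\xi')$ is overtwisted.

As $M$ is open, it can be compressed into any neighbourhood of $P$, see~\cite[Section 4.3]{em}. So there is an isotopy of embeddings $f_s:M\to M$ with $f_0=\mathrm{id}$ and $f_1(M)\subset U$. Choose a connection on $TM$ that preserves the almost contact structure $\xi'$, and let $T_s:T_pM\to T_{f_s(p)}M$ be its parallel transport along the paths of the isotopy. The map $\Phi=T_1\Psi_1$ covers $f_1$, takes $\xi$ to $\xi'$ and preserves the conformal symplectic structures. The path $T_1\Psi_s$ joins it to $T_1$, and the path $T_1T_s^{-1}df_s$ joins $T_1$ to $df_1$.

Theorem~\ref{T.bem}(2) now gives a contact embedding $F:(M,\xi)\to(U,\xi')$. The metric $F^*g'$ is compatible with $\xi$ and has $K<-\kappa$. This proves part (a).

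\subsection{Complete metrics}\label{SS.complete}

Let us first recall why~\eqref{decay} implies visibility, following~\cite{eo}. The bound passes to the universal cover, with $r$ the distance to a lift $o$ of the base point. Consider a geodesic segment at distance at least $r_0$ from $o$. The cone over it with vertex $o$ is a ruled surface bounded by three geodesics, so its total curvature is at least $-\pi$. Its Gauss curvature is at most $-c/(1+r^2)$, and its area element in polar coordinates is at least $r\,dr\,d\theta$. Its angle $\theta_0$ at the vertex therefore satisfies
\[
\theta_0\int_0^{r_0}\frac{c\,r}{1+r^2}\,dr\leq\pi\,.
\]
Hence $\theta_0\to0$ as $r_0\to\infty$, and $\theta_0$ bounds the angle subtended by the segment.

From now on we suppose that $X$ is a Hadamard manifold whose metric is compatible with a contact form $\alpha$, has $K<0$ and satisfies the visibility axiom at a point $o$. We shall reach a contradiction.

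Let $\partial X$ be the sphere at infinity, and let $\partial^2X$ be the set of ordered pairs of distinct points of $\partial X$. For $\zeta\in\partial X$, let $B_\zeta$ be the Busemann function with $B_\zeta(o)=0$. We use the following standard facts~\cite{eo,hi}.
\begin{itemize}
\item The function $B_\zeta$ is convex, of class $C^2$ and unbounded below, and $B_\zeta(p)$ is continuous in $(\zeta,p)$. The vector $-\nabla B_\zeta(p)$ is the unit vector at $p$ that points to $\zeta$.
\item Let $v\perp\nabla B_\zeta(p)$. Along the ray from $p$ to $\zeta$ there is a unique bounded Jacobi field with initial value $v$, and its initial derivative is $-\nabla_v\nabla B_\zeta$.
\item Two distinct geodesic lines with the same endpoints bound a flat strip. Since $K<0$, there are no such lines in $X$.
\end{itemize}

The function $\frac12d(o,\cdot)^2$ has second derivative at least one along Reeb orbits. The points where its first derivative vanishes thus form a closed hypersurface $\cO\subset X$, which meets each orbit once and transversally, at its closest point to $o$. Hence $X\cong\cO\times\RR$, and $\cO$ is contractible.

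For $x\in\cO$, let $x^\pm\in\partial X$ be the limits of $\varphi_t(x)$ as $t\to\pm\infty$. The map
\[
\iota:\cO\longrightarrow\partial^2X\,,\qquad \iota(x)=(x^-,x^+)\,,
\]
is continuous and injective, and it is proper by the visibility axiom. So it is a homeomorphism onto a closed subset $\cG$ of $\partial^2X$. A geodesic cannot be a Reeb orbit with both of its orientations, and therefore
\begin{equation}\label{noflip}
(x^+,x^-)\notin\cG\qquad\text{for all }x\in\cO\,.
\end{equation}
This is the statement that we will contradict.

Projecting along $R$, we regard the bundles $E^s$ and $E^u$ of Lemma~\ref{L.split} as complementary continuous subbundles of $T\cO$. For $\zeta\in\partial X$, put $F^\pm_\zeta=\{y\in\cO:y^\pm=\zeta\}$.

\begin{lemma}\label{L.leaves}
The following hold.
\begin{itemize}
\item[(1)] If nonempty, $F^+_\zeta$ is a closed $C^1$ submanifold of $\cO$ of dimension $n$, tangent to $E^s$. The same is true of $F^-_\zeta$ and $E^u$.
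\item[(2)] Every point of $\cO$ has an open neighbourhood $V$ such that $(w_1^-,w_2^+)\in\cG$ for all $w_1,w_2\in V$.
\item[(3)] No connected component of $F^\pm_\zeta$ is compact.
\end{itemize}
\end{lemma}

\begin{proof}
We treat $F^+_\zeta$; the other case follows by reversing time.

(1) The set $F^+_\zeta$ is the zero set on $\cO$ of the $C^1$ vector field $R+\nabla B_\zeta$. At a zero $x$, the covariant derivative of this field annihilates $R$. It annihilates $v\in\xi_x$ precisely when $Av=-\nabla_v\nabla B_\zeta$, that is, when the Jacobi field $d\varphi_tv$ is bounded for $t\geq0$. Its kernel on $T_x\cO$ is therefore $E^s_x$, and its rank is $n$. Choose $n$ components of the field with independent differentials on $\cO$. Near $x$, their common zero set is a $C^1$ submanifold $N$ of dimension $n$ that contains $F^+_\zeta$ and has $T_xN=E^s_x$.

Take coordinates $(p,q)\in\RR^n\times\RR^n$ centred at $x$, in which $E^s_x=\{dq=0\}$ and $E^u_x=\{dp=0\}$. Then $N$ is a graph over $p$. By Peano's theorem, every short radial segment in the $p$-space lifts to a $C^1$ curve that starts at $x$ and is tangent to $E^s$. By Lemma~\ref{L.split}, the length of this curve does not increase under $\varphi_t$ for $t\geq0$. So the curve lies in $F^+_\zeta$, and hence in $N$. It follows that $F^+_\zeta=N$ near $x$.

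(2) Use the same coordinates, and choose $\delta>0$ so small that on the box $|p|,|q|\leq\delta$ we have $|dq|\leq\frac14|dp|$ on $E^s$ and $|dp|\leq\frac14|dq|$ on $E^u$. Let $V=\{|p|,|q|<\delta/4\}$, and let $w_1,w_2\in V$. The closed submanifold $F^+_{w_2^+}$ projects to the $p$-space by a local diffeomorphism inside the box. By the slope bound, all segments from $p(w_2)$ in the ball $|p|\leq\delta$ lift to it without leaving the box. So it contains the graph $q=\psi_2(p)$ of a $\frac14$-Lipschitz map of the closed $\delta$-ball into itself. In the same way, $F^-_{w_1^-}$ contains a graph $p=\psi_1(q)$. The fixed point of the contraction $\psi_1\circ\psi_2$ gives a point on both graphs, and its image under $\iota$ is $(w_1^-,w_2^+)$.

(3) Suppose that the component $W$ of $F^+_\zeta$ through $x$ is compact. Since $\iota$ is injective, $W$ meets the closed submanifold $F^-_{x^-}$ only at $x$, and the intersection is transverse. Their intersection number modulo two is therefore one. This is impossible in the contractible manifold $\cO$.
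\end{proof}

Fix $x\in\cO$, and let $W^s$ and $W^u$ be the components through $x$ of $F^+_{x^+}$ and $F^-_{x^-}$. The maps $y\mapsto y^-$ on $W^s$ and $z\mapsto z^+$ on $W^u$ are injective. Because $\iota$ is proper,
\begin{equation}\label{ends}
y^-\to x^+\ \text{ as }y\to\infty\text{ in }W^s\,,\qquad z^+\to x^-\ \text{ as }z\to\infty\text{ in }W^u\,.
\end{equation}

The next lemma makes the local product structure global. This step is in the spirit of Zeghib's work~\cite{zeghib} on closed manifolds, but we have no uniform size for the product neighbourhoods and do not use one.

\begin{lemma}\label{L.square}
Let $y:[0,1]\to W^s$ and $z:[0,1]\to W^u$ be paths starting at $x$, and put $a(s)=y(s)^-$ and $b(t)=z(t)^+$. If the images of $a$ and $b$ are disjoint, then $(a(s),b(t))\in\cG$ for all $s,t\in[0,1]$.
\end{lemma}

\begin{proof}
The map $(a,b)$ takes values in $\partial^2X$, so the set $Z=\{(s,t):(a(s),b(t))\in\cG\}$ is closed. It contains the edges $s=0$ and $t=0$. The map $w(s,t)=\iota^{-1}(a(s),b(t))$ is continuous on $Z$.

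Let $s_0$ be the largest number with $[0,s_0]\times[0,1]\subset Z$, and suppose that $s_0<1$. Choose $0=t_0<\dots<t_k=1$ so that each set $w(\{s_0\}\times[t_j,t_{j+1}])$ lies in a neighbourhood $V_j$ as in Lemma~\ref{L.leaves}(2). We show by induction on $j$ that
\[
[s_0,s_0+\delta]\times[0,t_j]\subset Z\qquad\text{for some }\delta>0\,.
\]
This holds for $j=0$. If it holds for $j$, then after shrinking $\delta$ we have $w(s,t_j)\in V_j$ for $s_0\leq s\leq s_0+\delta$. For $t_j\leq t\leq t_{j+1}$, apply Lemma~\ref{L.leaves}(2) to $w_1=w(s,t_j)$ and $w_2=w(s_0,t)$. It gives $(s,t)\in Z$, which is the claim for $j+1$. The case $j=k$ contradicts the choice of $s_0$.
\end{proof}

It remains to find paths with disjoint images that go arbitrarily far in the two leaves. The reason they exist depends on the dimension.

\smallskip
\noindent\emph{The case $n\geq2$.} Take $z\in W^u$ different from $x$, and join $x$ to $z$ by an embedded arc in $W^u$. The forward endpoints of its points form an arc $\Gamma\subset\partial X$, which does not contain $x^-$. The set $C=\{y\in W^s:y^-\in\Gamma\}$ is closed and does not contain $x$. Let $\Omega$ be the component of $W^s\setminus C$ that contains $x$.

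We claim that $\overline\Omega$ is not compact. Otherwise, the frontier $\partial\Omega\subset C$ is compact, and $y\mapsto y^-$ embeds it in the arc $\Gamma$. Consider the exact sequence in \v Cech cohomology with coefficients in $\ZZ/2$,
\[
\check H^{n-1}(\partial\Omega)\longrightarrow H^n_c(\Omega)\longrightarrow\check H^n(\overline\Omega)\,.
\]
The first group vanishes, because $n-1\geq1$ and $\partial\Omega$ is homeomorphic to a compact subset of $\RR$. The last vanishes, because $\overline\Omega$ is a compact subset of the connected noncompact $n$-manifold $W^s$. But the middle group is $\ZZ/2$. This proves the claim.

So there are points $y_k\in\Omega$ that tend to infinity. Joining $x$ to $y_k$ inside $\Omega$ and applying Lemma~\ref{L.square}, we get $(y_k^-,z^+)\in\cG$. Since $\cG$ is closed and $z^+\neq x^+$, it follows from~\eqref{ends} that $(x^+,z^+)\in\cG$. Now let $z\to\infty$ in $W^u$. We obtain $(x^+,x^-)\in\cG$, contrary to~\eqref{noflip}.

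\smallskip
\noindent\emph{The case $n=1$.} Here a point separates a leaf, and we use the contact condition once more. The argument adapts Barbot's use of the area of rectangles for contact Anosov flows~\cite{barbot}. The expression of this area as a cross ratio is due to Otal~\cite{otal}.

The surface $\cO$ is a plane, $d\alpha$ restricts to an area form on it, and $W^s$ and $W^u$ are properly embedded lines. Let $y:[0,\infty)\to W^s$ parametrize one half of $W^s$, and let $z:\RR\to W^u$ parametrize $W^u$, with $y(0)=z(0)=x$. The curves $a(s)=y(s)^-$ and $b(t)=z(t)^+$ are injective.

We claim that the image of $a$ is disjoint from $b([0,\infty))$ or from $b((-\infty,0])$. Suppose not. In each of the half-planes $\pm t\geq0$, choose a solution $(s_\pm,t_\pm)$ of $a(s)=b(t)$ that minimizes $s+|t|$. An orbit has distinct endpoints, so $s_\pm>0$ and $t_-<0<t_+$. Let $Z_\pm$ be the closed rectangle with opposite corners $(0,0)$ and $(s_\pm,t_\pm)$, with the second corner removed. The equation $a(s)=b(t)$ has no solution in $Z_\pm$. By Lemma~\ref{L.square}, $w(s,t)=\iota^{-1}(a(s),b(t))$ is defined on $Z_+\cup Z_-$, where it is continuous and injective. Define the continuous functions
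\[
H(s,t)=\big(B_{a(s)}+B_{b(t)}\big)(w(s,t))\,,\qquad I(s,t)=H(s,t)-H(s,0)-H(0,t)+H(0,0)\,.
\]

At points of $F^+_\zeta$ we have $\alpha=-dB_\zeta$, and at points of $F^-_\zeta$ we have $\alpha=dB_\zeta$. Let $[0,s]\times[t',t]$ be a rectangle in $Z_+\cup Z_-$, with $s>0$ and $t'<t$. The map $w$ sends its boundary to a Jordan curve made of four $C^1$ arcs, each lying in one of the sets $F^\pm_\zeta$. Adding the four contributions, we find that the integral of $\alpha$ over this curve is $I(s,t)-I(s,t')$. By Stokes' theorem it is also, up to sign, the enclosed area. Hence
\begin{equation}\label{area}
I(s,t)\neq I(s,t')\,.
\end{equation}
Since $I(s,0)=0$, the function $I$ has no zeros on either of the connected sets $Z_\pm\cap\{s>0,\ t\neq0\}$.

The convex function $B_{a(s)}+B_{b(t)}$ has zero gradient at $w(s,t)$, so $H(s,t)$ is its minimum on $X$. Put $\zeta_\pm=a(s_\pm)=b(t_\pm)$. Then, for every $p\in X$,
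\[
\limsup_{(s,t)\to(s_\pm,t_\pm)}H(s,t)\leq2B_{\zeta_\pm}(p)\,.
\]
So $H\to-\infty$ at the two removed corners, while the other three terms of $I$ stay bounded. Consequently $I<0$ on both sets $Z_\pm\cap\{s>0,\ t\neq0\}$.

Now fix $0<s<\min(s_+,s_-)$. By~\eqref{area}, the function $I(s,\cdot)$ is continuous and injective on $[t_-,t_+]$. It vanishes at $0$, so it changes sign there. This contradiction proves the claim.

Reversing the parameter $t$ if necessary, we may assume that the image of $a$ is disjoint from $b([0,\infty))$. Lemma~\ref{L.square} then gives $(a(s),b(t))\in\cG$ for all $s,t\geq0$. Letting $s,t\to\infty$ and using~\eqref{ends}, we get $(x^+,x^-)\in\cG$, again contrary to~\eqref{noflip}. This proves part (b), and with it Theorem~\ref{T.main}.

\section{Applications}\label{S.appli}

Condition (iii) is easy to test, so part (a) decides the sign question for many contact manifolds at once.

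\begin{corollary}\label{C.examples}
Let $(M,\xi)$ be a connected noncompact contact manifold.
\begin{itemize}
\item[(1)] If $M$ is contractible, then $\xi$ has a compatible metric with $K<-1$.
\item[(2)] If $\dim M=3$, then $\xi$ has a negatively curved compatible metric if and only if its Euler class satisfies $2e(\xi)=0$.
\item[(3)] If $2c_1(\xi)\neq0$, then every compatible metric has some positive sectional curvature.
\end{itemize}
\end{corollary}

\begin{proof}
In (1) the symplectic bundle $\xi$ is trivial. In (2), Lagrangian subbundles are line fields in $\xi$. One exists precisely when the complex line bundle $\xi\otimes_\CC\xi$ is trivial. For (3), a Lagrangian subbundle $L$ gives $\xi\cong L\otimes\CC$. This bundle is isomorphic to its conjugate, so $2c_1(\xi)=0$.
\end{proof}

In dimension three, a complete compatible metric with $K\leq0$ forces the contact structure to be universally tight~\cite[Corollary 1.4]{ekm}. Applying Corollary~\ref{C.examples}(1) to an overtwisted structure on $\RR^3$ shows that completeness cannot be dropped from that result, even when $K<-1$.

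Part (b) applies to every complete manifold with curvature bounded above by a negative constant, whatever its topology or volume. For instance, no such metric on a cusped hyperbolic manifold is compatible with a contact structure. For closed manifolds, part (b) recovers the consequence of Zeghib's theorem quoted in the introduction. Our last corollary shows that this obstruction cannot be detected outside a small ball.

\begin{corollary}
Let $(M,\xi)$ be a closed connected contact manifold, and suppose that $\xi$ contains a Lagrangian subbundle over the complement of a point $p$. For every neighbourhood $V$ of $p$ and every $\kappa>0$, there is a metric on $M$ that is compatible with $\xi$ and has $K<-\kappa$ outside $V$.
\end{corollary}

\begin{proof}
Part (a) gives a compatible metric $g$ on $M\setminus\{p\}$ with $K<-\kappa$. Using a cutoff function, choose a metric $g_0$ on $M$ that agrees with $g$ on a neighbourhood of $M\setminus V$. By Lemma~\ref{L.polar}, the metric $\Pi(g_0)$ is compatible with $\xi$ and agrees with $g$ on that neighbourhood.
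\end{proof}

\end{document}
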